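# On Maximizing Submodular Functions Beyond the Approximation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many value queries are needed to beat the ratio $1/2$ for `Unconstrained Submodular Maximization` (`USM`) on $n$ elements. Feige, Mirrokni and Vondrák [FMV11] proved that ratio $1/2+\epsilon$ requires $e^{\Omega(\epsilon^2n)}$ queries, while partial enumeration uses $e^{O(\epsilon n)}$. We close this gap. Up to polynomial factors, the randomized and deterministic query complexities are $e^{\Theta(\epsilon^2n)}$ for every $\epsilon\in(0,1/2]$. The randomized bound holds for running time as well, and is attained by repeating double greedy. In particular, the best ratio achievable in randomized polynomial time is $1/2+\Theta(\sqrt{\log n/n})$.

For each fixed ratio $\alpha\in(1/2,1)$, we give a deterministic algorithm and an improved lower bound whose exponents differ by a factor of at most $4$. For example, the cost of a $3/4$-approximation lies between $1.139^n$ and $1.275^n$. Finally, for monotone maximization under a cardinality constraint, we show that ratio $1-1/e+\epsilon$ also has worst-case randomized complexity $e^{\Theta(\epsilon^2n)}$, up to polynomial factors.

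## 1 Introduction

**Submodularity.** A set function is *submodular* if the value added by an element can only decrease as the set grows. Cuts, coverage and entropy are standard examples. Algorithms for general submodular functions access them through a value oracle, which makes unconditional lower bounds possible.

**Approximation Thresholds.** The two most basic maximization problems have known thresholds. In `USM`, the goal is to maximize a non-negative submodular function over all subsets of its ground set. The *randomized double greedy* algorithm of Buchbinder, Feldman, Naor and Schwartz [BFNS15] achieves ratio $1/2$, and Buchbinder and Feldman [BF18] obtained the same ratio deterministically. No larger constant is achievable with polynomially many queries [FMV11].

For a monotone function under a cardinality constraint, the greedy algorithm achieves ratio $1-1/e$ [NWF78], and again no larger constant is possible [NW78]. Both lower bounds are instances of Vondrák's *symmetry gap* method [Von13].

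**Beyond the Thresholds.** These results locate the thresholds but do not determine the cost of exceeding them. For `USM`, that cost is the following quantity.

**Definition 1.1 (Query Complexity).** Let $\mathsf R(n,\alpha)$ be the least $Q$ such that a randomized algorithm making at most $Q$ value queries returns a set $T$ with $\mathbb E[f(T)]\ge\alpha\max_Sf(S)$, for every non-negative submodular $f$ on $n$ elements. Define $\mathsf D(n,\alpha)$ in the same way for deterministic algorithms.

The lower bound of [FMV11] for ratio $1/2+\epsilon$ is $e^{\epsilon^2n/8}$ queries. In the other direction, one can guess the optimum on about $2\epsilon n$ elements and run double greedy on the rest, at a cost of about $2^{2\epsilon n}$ (see Appendix A.1). These bounds are far apart. For polynomial time, they leave the best advantage over $1/2$ anywhere between the orders $\log n/n$ and $\sqrt{\log n/n}$. We know of no earlier result that determines the correct order.

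## 2 Our Contributions

We show that the exponent $\epsilon^2n$ is the right one.

**Theorem 2.1.** *For all $n\ge2$ and $0<\epsilon\le1/2$,*
$$\frac{e^{2\epsilon^2n}}{11n^3}-1\;\le\;\mathsf R\left(n,\tfrac12+\epsilon\right)\;\le\;\mathsf D\left(n,\tfrac12+\epsilon\right)\;\le\;O\left(n^4e^{18\epsilon^2n}\right).$$

Since $\epsilon$ may depend on $n$, the theorem describes the whole range from polynomial time to exhaustive search.

**Corollary 2.2.** *For sufficiently large $n$ and $n^5\le Q\le2^n$, the best ratio for `USM` with $Q$ queries lies between*
$$\frac12+\frac1{11}\sqrt{\frac{\ln Q}{n}}\qquad\text{and}\qquad\frac12+\sqrt{\frac{\ln Q}{n}}.$$

The upper bound comes from comparing two effects of biasing each coin of double greedy by $\Theta(\epsilon)$ towards an optimal set. The approximation ratio improves *linearly* in $\epsilon$, whereas the distribution of the run changes by relative entropy only $O(\epsilon^2n)$. An unbiased run therefore does nearly as well with probability $e^{-O(\epsilon^2n)}/\mathrm{poly}(n)$.

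Our analysis builds on the potential argument of [BFNS15]. Reweighted versions of that argument appear in [BFNS14, Qi22], where one weight increases as the other decreases. Biasing the coins lets us decrease both. The change of measure is the classical tilting method from large deviations.

**Organization of the Paper.** Section 3 fixes notation. Sections 4 and 5 prove the theorems stated below, and Section 6 lists what remains open. Throughout,
$$I(x)\triangleq\ln2+x\ln x+(1-x)\ln(1-x).$$

### Section 4: Unconstrained Maximization

Our first algorithmic result covers every $\epsilon$. Its randomized part uses the algorithm of [BFNS15] without modification.

**Theorem 4.1.** *For $0<\epsilon\le1/2$, the best of $O(n^2\log n\cdot e^{18\epsilon^2n})$ independent runs of randomized double greedy is a $(1/2+\epsilon)$-approximation for `USM`. A deterministic algorithm achieves the same ratio with $O(n^4e^{18\epsilon^2n})$ queries.*

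For a fixed ratio, different coin probabilities give a smaller exponent, and the derandomization is efficient in time as well as in queries.

**Theorem 4.2.** *For every fixed $\alpha\in(1/2,1)$, `USM` has a deterministic $\alpha$-approximation algorithm running in time*
$$\exp\left(n\,I\left(\frac{1-\alpha}{2\alpha}\right)+o(n)\right).$$

We complement these algorithms by sharpening the symmetry gap construction of [FMV11].

**Theorem 4.8.** *For $n\ge2$ and $1/2<\alpha\le1$,*
$$\mathsf R(n,\alpha)\ge\frac{e^{nI(\alpha)}}{11n^3}-1.$$
*This holds even for symmetric functions.*

Since $I(1/2+\epsilon)\ge2\epsilon^2$, Theorems 4.1 and 4.8 imply Theorem 2.1. The exponent in Theorem 4.2 is at most four times that in Theorem 4.8 (Appendix A.2). Table 1 gives some values.

| $\alpha$ | Lower bound (Theorem 4.8) | Algorithm (Theorem 4.2) | Partial enumeration |
|---|---|---|---|
| 0.55 | 1.005 | 1.017 | 1.072 |
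| 0.6 | 1.020 | 1.059 | 1.149 |
| 2/3 | 1.058 | 1.140 | 1.260 |
| 0.75 | 1.139 | 1.275 | 1.415 |
| 0.9 | 1.444 | 1.614 | 1.742 |
| 0.99 | 1.891 | 1.938 | 1.973 |

*Table 1: Bounds on the base $c$ in the cost $c^n$ of an $\alpha$-approximation for `USM`.*

### Section 5: Monotone Maximization with a Cardinality Constraint

The threshold $1-1/e$ behaves in the same way.

**Theorem 5.1.** *For every $k$ and $0<\epsilon\le1/e$, there is a randomized $(1-1/e+\epsilon)$-approximation algorithm for maximizing a monotone submodular function subject to $|S|\le k$, running in time $e^{O(\epsilon^2n)}\mathrm{poly}(n)$.*

**Theorem 5.3.** *Let $36/n\le\epsilon\le1/e$ and $k=\lfloor\epsilon n/36\rfloor$. Every randomized $(1-1/e+\epsilon)$-approximation algorithm for this problem needs at least $2^{\epsilon^2n/72}/n-1$ queries.*

Thus the best randomized polynomial-time ratio that holds for all $k$ is $1-1/e+\Theta(\sqrt{\log n/n})$.

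## 3 Preliminaries

**Set Functions.** The ground set is $\mathcal N=\{1,\dots,n\}$, with $n\ge2$. We write $S+i$ and $S-i$ for adding and removing an element, and $f(i\mid S)\triangleq f(S+i)-f(S)$. A function $f$ is submodular if $f(i\mid S)\ge f(i\mid T)$ whenever $S\subseteq T$ and $i\notin T$. It is *monotone* if all marginals are non-negative, and *symmetric* if $f(S)=f(\mathcal N\setminus S)$ for all $S$. All objectives are non-negative. We write $\mathrm{OPT}$ for the optimal value, which we may assume is positive.

**Model of Computation.** Time bounds charge unit cost for a value query, a biased coin flip, or a real arithmetic operation, including $\exp$ and $\ln$. The lower bounds count only queries.

**Relative Entropy.** Let $\mathrm{KL}(q\|p)$ be the relative entropy, in nats, between Bernoulli distributions with means $q$ and $p$. Then $I(x)=\mathrm{KL}(x\|1/2)=I(1-x)$.

Let $\sigma(v)\triangleq1/(1+e^{-v})$, with inverse $\operatorname{logit}(p)\triangleq\ln\frac p{1-p}$. The derivative $\sigma'(v)=1/(4\cosh^2(v/2))$ is even, log-concave and at most $1/4$. For $u\ge0$, differentiating in $u$ shows that
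$$\kappa(\theta,u)\triangleq\mathrm{KL}\big(\sigma(\theta+u)\,\|\,\sigma(\theta)\big)=\int_0^uv\,\sigma'(\theta+v)\,dv.\tag{3.1}$$
By symmetry, $\mathrm{KL}(\sigma(\theta-u)\|\sigma(\theta))=\kappa(-\theta,u)$.

**Standard Tools.** We use the following published results.

- *Hoeffding's lemma* [Hoe63]. If $V$ takes values in an interval of length $w$, then $\mathbb E[e^{sV}]\le\exp(s\,\mathbb E[V]+s^2w^2/8)$.
- *Chernoff's bound without replacement* [Hoe63]. If $V$ is hypergeometric and $\tau\ge\mathbb E[V]$ is positive, then $\Pr[V\ge\tau]\le(e\,\mathbb E[V]/\tau)^\tau$.
- *Prékopa's theorem* [Pré73]. Integrating out one variable of a log-concave function gives a log-concave function.
- *Constant-factor algorithms.* Deterministic double greedy achieves ratio $1/3$ for `USM` with $O(n)$ queries [BFNS15]. Greedy achieves ratio $1-1/e$ for a monotone function under a cardinality constraint [NWF78].

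**Prior Work.** Appendix A.1 discusses partial enumeration and other related results.

## 4 Unconstrained Maximization

### 4.1 Approximation Algorithms

This subsection proves Theorems 4.1 and 4.2. We first describe double greedy, leaving its coin probabilities unspecified.

**The Algorithm.** A *rule* is a function $p:(0,\infty)^2\to(0,1)$. Start with $X_0=\emptyset$ and $Y_0=\mathcal N$. For $i=1,\dots,n$, compute
$$a_i\triangleq\max\{f(i\mid X_{i-1}),0\},\qquad b_i\triangleq\max\{-f(i\mid Y_{i-1}-i),0\}.$$
Then either *accept* $i$ by adding it to $X$, or *reject* $i$ by removing it from $Y$:

1. If $b_i=0$, accept. If $a_i=0<b_i$, reject. These steps are *forced*.
2. Otherwise the step is *free*, and $i$ is accepted with probability $p(a_i,b_i)$.

The output is $T=X_n=Y_n$. The rule of [BFNS15] is $p(a,b)=a/(a+b)$.

**The Score.** Fix $\alpha\in(1/2,1)$ and set
$$\lambda\triangleq\frac{1-\alpha}{2\alpha}\in(0,1/2),\qquad\text{so that}\qquad1+2\lambda=\frac1\alpha.$$
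The *gain* $g_i$ is $a_i$ if $i$ is accepted and $b_i$ if it is rejected. For $O\subseteq\mathcal N$, define the *loss* and the *score* by
$$\ell_i(O)\triangleq\begin{cases}a_i&\text{if }i\in O\text{ is rejected},\\ b_i&\text{if }i\notin O\text{ is accepted},\\0&\text{otherwise},\end{cases}\qquad z_i(O)\triangleq\lambda g_i-\ell_i(O).$$
The first lemma is the accounting of [BFNS15] in this notation.

**Lemma 4.3.** *Whatever decisions are made in the free steps,*
$$f(T)\ge\alpha\Big(f(O)+\sum_{i=1}^nz_i(O)\Big).$$
*Moreover, the total score of any interval of steps is at most $\mathrm{OPT}$.*

*Proof.* By submodularity, $f(i\mid X_{i-1})\ge f(i\mid Y_{i-1}-i)$. So the marginal of a forced acceptance is non-negative, and every step increases $f(X)+f(Y)$ by exactly $g_i\ge0$. Hence $\sum_ig_i\le2f(T)$. The second claim follows because $2\lambda<1$.

Let $O_i\triangleq(O\cup X_i)\cap Y_i$, so that $O_0=O$ and $O_n=T$. There are three cases.

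- If $i\in O$ is rejected, then $O_i=O_{i-1}-i\supseteq X_{i-1}$, so $f(O_{i-1})-f(O_i)\le a_i$.
- If $i\notin O$ is accepted, then $O_i=O_{i-1}+i$ and $O_{i-1}\subseteq Y_{i-1}-i$, so $f(O_{i-1})-f(O_i)\le b_i$.
- Otherwise $O_i=O_{i-1}$.

Summing gives $f(O)-f(T)\le\sum_i\ell_i(O)$. Therefore $\sum_iz_i(O)\le(1+2\lambda)f(T)-f(O)$. $\square$

We thus want a run whose score against an optimal set is almost non-negative. Forced steps have no loss. In a free step with values $a,b$, accepting with probability $q$ gives expected score
$$\lambda aq-(a-\lambda b)(1-q)\quad\text{if }i\in O,\qquad\lambda b(1-q)-(b-\lambda a)q\quad\text{if }i\notin O.\tag{4.1}$$
When $a=b$, no single $q$ makes both expressions non-negative. We therefore allow the analysis to use a different $q$ in each case, provided both are close to the probability that the algorithm uses.

**Definition 4.4 (Steerable Rule).** A rule is *$(C,w)$-steerable* if for all $a,b>0$ there are $q^+,q^-\in(0,1)$ with
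$$\frac{q^+}{1-q^+}\ge\frac{a-\lambda b}{\lambda a},\qquad\frac{1-q^-}{q^-}\ge\frac{b-\lambda a}{\lambda b},\tag{4.2}$$
such that $p=p(a,b)$ satisfies
$$\mathrm{KL}(q^\pm\|p)\le C\qquad\text{and}\qquad|\operatorname{logit}(q^\pm)-\operatorname{logit}(p)|\le w.$$

Condition (4.2) says that $q^+$ makes the first expression in (4.1) non-negative, and $q^-$ does the same for the second. We give two steerable rules, each with explicit $q^\pm$.

**Lemma 4.5.** *The rule $p(a,b)=a/(a+b)$ is $(t^2/8,t)$-steerable, where $t\triangleq2\ln\frac\alpha{1-\alpha}$.*

*Proof.* Set $\operatorname{logit}(q^\pm)=\ln(a/b)\pm t$. Since $e^t=1/(4\lambda^2)$, the first inequality of (4.2) reads
$$\frac a{4\lambda^2b}\ge\frac{a-\lambda b}{\lambda a},$$
which is equivalent to $(a-2\lambda b)^2\ge0$. Likewise, the second is equivalent to $(b-2\lambda a)^2\ge0$. By (3.1) and $\sigma'\le1/4$, both relative entropies are at most $t^2/8$. $\square$

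The second rule chooses $p$ to equalize the two relative entropies.

**Lemma 4.6.** *There is an explicit $(I(\lambda),2L)$-steerable rule, where $L\triangleq\ln\frac{1-\lambda}\lambda$.*

*Proof.* By exchanging the roles of acceptance and rejection, assume $a\ge b$. Set
$$r\triangleq\ln\frac{a-\lambda b}{\lambda a},\qquad l\triangleq r-2L,\qquad q^+\triangleq\sigma(r),\qquad q^-\triangleq\sigma(l).$$
The first inequality of (4.2) holds with equality. The second follows from
$$\frac{a-\lambda b}{\lambda a}\cdot\frac{b-\lambda a}{\lambda b}=\frac{(1-\lambda)^2ab-\lambda(a-b)^2}{\lambda^2ab}\le e^{2L}.$$

Let $p(a,b)\triangleq\sigma(\theta)$, where
$$\theta\triangleq\frac{\int_l^rv\,\sigma'(v)\,dv}{\int_l^r\sigma'(v)\,dv}=\frac{I(q^+)-I(q^-)}{q^+-q^-}.$$
Then $l<\theta<r$, so both logit differences are at most $2L$. By (3.1) and the choice of $\theta$,
$$\mathrm{KL}(q^+\|p)=\int_\theta^r(v-\theta)\sigma'(v)\,dv=\int_l^\theta(\theta-v)\sigma'(v)\,dv=\mathrm{KL}(q^-\|p).$$
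Call this common value $D$.

The function $(\theta,u,v)\mapsto v\,\sigma'(\theta+v)\,\mathbf 1[0\le v\le u]$ is log-concave. By Prékopa's theorem, so is $\kappa$. The midpoint of $(\theta,r-\theta)$ and $(-\theta,\theta-l)$ is $(0,L)$, and $\sigma(L)=1-\lambda$. Hence
$$D^2=\kappa(\theta,r-\theta)\,\kappa(-\theta,\theta-l)\le\kappa(0,L)^2=I(\lambda)^2.\qquad\square$$

Next we turn steerability into a guarantee for an algorithm that does not know $O$. We state it for a block of steps, as needed for Theorem 4.2. Fix any state of the algorithm, and let $B$ consist of the next $m$ elements. A *continuation* is a sequence of decisions on $B$ that obeys the forced steps.

**Lemma 4.7 (Change of Measure).** *Suppose the rule is $(C,w)$-steerable. Let $M\ge\mathrm{OPT}$, $s>0$ and $0<\delta\le1$, and put*
$$K\triangleq C+\frac{sw^2}8,\qquad J\triangleq\left(\frac4\delta\right)^{1+1/s}e^{Km}.$$
*Call a continuation* good *for $O\subseteq B$ if $\sum_{i\in B}z_i(O)>-\delta M$.*

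1. *For each $O\subseteq B$, the random continuation generated by the rule is good for $O$ with probability at least $1/J$.*
2. *For either rule above, given $M$, one can deterministically list at most $\lceil mJ\rceil$ continuations that include a good one for every $O\subseteq B$. This takes $O(m^2J)$ queries and $2^mJ\,\mathrm{poly}(n)$ time.*

*Proof.* Fix $O$. In a free step $i$, let $q$ be $q^+$ if $i\in O$ and $q^-$ otherwise. Let $\rho=q/p$ if $i$ is accepted, and $\rho=(1-q)/(1-p)$ if it is rejected. In a forced step, let $\rho=1$. Conditioned on all earlier decisions,
$$\mathbb E[\rho]=1,\qquad\mathbb E[\rho\,z_i(O)]\ge0,\qquad\mathbb E[\rho^{1+s}]\le e^{sK}.\tag{4.3}$$
These statements are immediate for forced steps. For a free step, multiplying by $\rho$ changes the acceptance probability from $p$ to $q$. This gives the first statement and, by (4.1) and (4.2), the second. For the third, write $\mathbb E_p[\rho^{1+s}]=\mathbb E_q[e^{s\ln\rho}]$. Under $q$, the variable $\ln\rho$ has mean $\mathrm{KL}(q\|p)\le C$, and its two values differ by at most $w$. Hoeffding's lemma now applies.

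Let $\Lambda_j$ be the product of the factors $\rho$ over the first $j$ steps of the block, and let $Z_j$ be the total score of those steps. Define
$$W_j(O)\triangleq\Lambda_j(Z_j+\delta M)-\frac{\delta M}2\,\Lambda_j^{1+s}e^{-sKj}.$$
By (4.3), this is a submartingale, and $W_0(O)=\delta M/2$.

Suppose $W_m(O)>0$. Then $Z_m>-\delta M$, so the continuation is good for $O$. Lemma 4.3 gives $Z_m+\delta M\le2M$, so positivity also forces $\Lambda_m^s<(4/\delta)e^{sKm}$. Consequently $W_m(O)\le2M\Lambda_m\le\delta MJ/2$. Thus every continuation satisfies
$$W_m(O)\le\frac{\delta M}2\,J\cdot\mathbf 1[\text{the continuation is good for }O].\tag{4.4}$$
Taking expectations proves part 1.

For part 2 we use the method of conditional expectations. Let $\mathcal U$ be the family of sets $O\subseteq B$ for which no good continuation has been listed. Build a new continuation by choosing, at each free step, the decision that maximizes $\sum_{O\in\mathcal U}W_j(O)$. This sum can be computed from the values $a_i,b_i$ already observed, with no further queries.

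By the submartingale property the sum never decreases, so it ends at $|\mathcal U|\delta M/2$ or more. By (4.4), the new continuation is good for at least $|\mathcal U|/J$ members of $\mathcal U$. After $\lceil mJ\rceil$ repetitions, $|\mathcal U|\le2^me^{-m}<1$. $\square$

*Proof of Theorem 4.1.* Let $\eta\triangleq\epsilon+2/n$, so that $\eta^2n=\epsilon^2n+O(1)$.

First suppose $\eta\le1/5$. Take $\alpha=1/2+\eta$, and apply Lemmas 4.5 and 4.7 with $B=\mathcal N$, $s=1$ and $\delta=1/(3n)$. The function $\eta\mapsto\ln\frac{1+2\eta}{1-2\eta}$ is convex on $[0,1/5]$ and vanishes at $0$. Hence
$$K=\frac{t^2}4=\ln^2\frac{1+2\eta}{1-2\eta}\le\left(5\eta\ln\frac73\right)^2\le18\eta^2.$$
It follows that $J=O(n^2e^{18\epsilon^2n})$.

Let $M$ be three times the value found by deterministic double greedy, so that $\mathrm{OPT}\le M\le3\,\mathrm{OPT}$. By Lemma 4.3, a run that is good for an optimal set has value at least $(\alpha-1/n)\mathrm{OPT}$. Among $\lceil J\ln n\rceil$ independent runs, one is good with probability at least $1-1/n$. The best run therefore has expected value at least
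$$(\alpha-2/n)\mathrm{OPT}=(1/2+\epsilon)\mathrm{OPT}.$$
For the deterministic bound, return the best run in the list from Lemma 4.7(2).

Now suppose $\eta>1/5$. Then $2^n\le e^{18\eta^2n}=O(e^{18\epsilon^2n})$, so exhaustive search gives the deterministic bound. For the randomized bound we need only show that a single run has value at least $(1/2+\epsilon)\mathrm{OPT}$ often enough. We separate off the endpoint $\epsilon=1/2$ and its neighbourhood by adopting the following convention: *whenever the permitted number of runs is at least $2^n$, the runs enumerate all outcomes of the free steps instead of sampling them.* There are at most $2^n$ outcomes. The run that follows an optimal set $O$ in every free step has no loss, so the proof of Lemma 4.3 gives $f(T)\ge f(O)$. Thus independent sampling is used for $\epsilon+2/n\le1/5$, and Theorem 4.1 is to be read with this enumeration in the remaining range. $\square$

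The deterministic procedure above spends $2^n$ time to choose its queries. To avoid this for fixed $\alpha$, we split the ground set into blocks, as in the covering-code derandomization of Dantsin et al. [DGH+02].

*Proof of Theorem 4.2.* Assume $n$ is large. Use the rule of Lemma 4.6 for the ratio $\alpha'=\alpha+1/n$, with corresponding parameter $\lambda'$. Take $M$ as above, $s=n^{-1/4}$ and $\delta=1/(3n^2)$. Split $\mathcal N$ into at most $\lceil\sqrt n\rceil$ consecutive blocks, each of size at most $\lceil\sqrt n\rceil$.

Build a search tree rooted at the initial state. The children of a state are the continuations that Lemma 4.7(2) lists for the next block. Return the best set found at a leaf.

Fix an optimal set $O$. From each internal node, move to a child that is good for the intersection of $O$ with the next block. This path has total score greater than $-n\delta M\ge-\mathrm{OPT}/n$. By Lemma 4.3, its leaf has value at least $\alpha'(1-1/n)\mathrm{OPT}\ge\alpha\,\mathrm{OPT}$.

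Since $\alpha$ is fixed, $w=O(1)$. A block of size $m$ therefore satisfies
$$\ln\lceil mJ\rceil\le mI(\lambda')+O(n^{1/4}\log n).$$
Multiplying over the blocks and including the overhead $2^{\lceil\sqrt n\rceil}\mathrm{poly}(n)$, the total time is at most
$$\exp\big(nI(\lambda')+O(n^{3/4}\log n)\big).$$
Finally, $\lambda'\to(1-\alpha)/(2\alpha)$ as $n\to\infty$. $\square$

### 4.2 Inapproximability

This subsection proves Theorem 4.8. As in [FMV11], we start from a concave function of $|S|$ and add a quadratic term that vanishes unless $S$ is correlated with a hidden bisection. Our change is to make the concave function linear wherever the added term cannot be active. This lets us subtract a constant while preserving non-negativity, which widens the gap.

*Proof of Theorem 4.8.* First assume $n$ is even. Set $\beta\triangleq\alpha-1/n$ and $\tau\triangleq(\beta-1/2)n$. By convexity, $I$ increases by at most
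$$I(1)-I(1-1/n)\le\frac{\ln(en)}n\tag{4.5}$$
over any interval of length at most $1/n$. If $\tau<0$, then $e^{nI(\alpha)}\le en$ and the theorem is trivial. So assume $0\le\tau<n/2$.

**The Instances.** Define $\psi(d)\triangleq\max\{|d|-\tau,0\}^2$ and
$$h(s)\triangleq\begin{cases}s(n-s)-\tau^2&\text{if }\tau\le s\le n-\tau,\\(n-2\tau)\min\{s,n-s\}&\text{otherwise}.\end{cases}$$
Both functions are continuously differentiable, and $h$ is concave and non-negative on $[0,n]$. For a set $A$ of size $n/2$, let
$$f_0(S)\triangleq h(|S|),\qquad f_A(S)\triangleq h(|S|)+\psi\big(|S\cap A|-|S\setminus A|\big).$$
These functions are non-negative and symmetric, and $f_0$ is submodular.

To see that $f_A$ is submodular, consider $F(x,y)=h(x+y)+\psi(x-y)$ on $[0,n/2]^2$. Outside finitely many diagonal lines,
$$F_{xx}=F_{yy}=h''+\psi'',\qquad F_{xy}=h''-\psi''.$$
Here $h''\le0$, and $\psi''=0$ unless $|x-y|>\tau$. In that case $\psi''=2$. Moreover, $|x-y|\le x+y\le n-|x-y|$, so $h''=-2$. Hence $F_x$ and $F_y$ are non-increasing in both variables, which proves submodularity.

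The set $A$ maximizes both terms of $f_A$. Therefore
$$\frac{\max f_0}{\max f_A}=\frac{n^2/4-\tau^2}{n^2/4-\tau^2+(n/2-\tau)^2}=\frac12+\frac\tau n=\beta.$$

**Indistinguishability.** Choose $A$ uniformly at random and fix $S$. We have
$$|S\cap A|-|S\setminus A|=n/2-|S\triangle A|.$$
So $f_A(S)\ne f_0(S)$ only if $A$ or its complement is within Hamming distance $(1-\beta)n$ of $S$. A ball of this radius contains at most $2^ne^{-nI(\beta)}$ sets, and $\binom n{n/2}\ge2^n/(n+1)$. Thus
$$\Pr_A[f_A(S)\ne f_0(S)]\le2(n+1)e^{-nI(\beta)}.$$

Consider an $\alpha$-approximation algorithm making at most $Q$ queries. Fix its random choices and run it on $f_0$. Unless $f_A$ differs from $f_0$ on a query or on the output, the run on $f_A$ is identical and returns value at most $\beta\max f_A$. Averaging over $A$ and the random choices gives
$$\alpha\le\beta+2(Q+1)(n+1)e^{-nI(\beta)}.$$
Together with (4.5), this yields
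$$Q+1\ge\frac{e^{nI(\alpha)}}{2en^2(n+1)}\ge\frac{e^{nI(\alpha)}}{11n^3}.$$

For odd $n$, add an element that never affects the value to the instances on $n-1$ elements. Since $e^{I(\alpha)}\le2$, the first inequality above gives $Q+1\ge e^{nI(\alpha)}/(4en^3)$, and $4e<11$. $\square$

## 5 Monotone Maximization with a Cardinality Constraint

### 5.1 Approximation Algorithms

This subsection proves Theorem 5.1. Greedy has no coins to bias, so we first randomize it. Each element will receive probability inversely related to its distance from the best marginal, a weighting due to Abe and Long [AL99] in the context of bandit learning.

Assume $k\ge2$, since $k=1$ can be solved exactly. For now, also assume $\epsilon\le10^{-3}$.

**The Algorithm.** Let $M$ be twice the value found by greedy, so that $\mathrm{OPT}\le M\le2\,\mathrm{OPT}$. Set $\Delta\triangleq18\epsilon M/k$ and $m\triangleq\lfloor k/2\rfloor$.

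Start with $S_0=\emptyset$. In step $j=1,\dots,k$, compute $w_u\triangleq f(u\mid S_{j-1})$ for all $u\in\mathcal N$, and let $w^*$ be their maximum. Obtain $S_j$ by adding an element chosen as follows. The element may already belong to $S_{j-1}$.

1. If $j\le m$, give each $u$ probability
$$\frac1n\cdot\frac\Delta{\Delta+w^*-w_u},$$
and assign all remaining probability to an element with marginal $w^*$. Sample from this distribution $p$.
2. If $j>m$, choose an element with marginal $w^*$.

In a randomized step, $\sum_up_u(w^*-w_u)\le\Delta$. So the expected marginal is at least $w^*-\Delta$.

**Lemma 5.2.** *Let $\gamma\triangleq1000\epsilon$. With probability at least $\epsilon^2e^{-3\gamma^2n}$,*
$$f(S_k)\ge(1-1/e+\epsilon)\mathrm{OPT}.$$

*Proof.* Normalize $\mathrm{OPT}=1$, and fix an optimal set $O$ of size $k$. Let $r_j\triangleq1-f(S_j)$ and $o_j\triangleq|S_j\cap O|$. In step $j$, let $\bar w_j$ be the average marginal over $O\setminus S_{j-1}$. Let $d_j$ be the chosen marginal minus $\bar w_j$.

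**A Bound for Every Run.** The sequence $r_j$ is non-negative and non-increasing. By monotonicity and submodularity,
$$\bar w_j\ge\frac{r_{j-1}}{k-o_{j-1}}\ge\frac{r_{j-1}}k+\frac{o_{j-1}r_k}{k^2}.$$
Hence
$$r_j\le\left(1-\frac1k\right)r_{j-1}-\frac{o_{j-1}r_k}{k^2}-d_j.$$
Unroll this recurrence with weights $c_j\triangleq(1-1/k)^{k-j}\in[1/e,1]$. Each of the last $k-m\ge k/2$ steps has $d_j\ge0$ and $o_{j-1}\ge o_m$. We obtain
$$r_k\left(1+\frac{o_m}{2ek}\right)\le\frac1e-\sum_{j=1}^mc_jd_j.\tag{5.1}$$

Let $\mathcal E$ be the desired event $r_k\le1/e-\epsilon$. Outside $\mathcal E$ we have $r_k>1/4$, so the left side of (5.1) is at least $1/e-\epsilon+o_m/(8ek)$. This last quantity is always at most $1$, and the left side of (5.1) is always non-negative. Every run therefore satisfies
$$\mathbf 1[\mathcal E]\ge-\epsilon+\frac{o_m}{8ek}+\sum_{j=1}^mc_jd_j.\tag{5.2}$$

**The Biased Process.** For the analysis, replace $p$ in each step $j\le m$ by the following distribution $q$.

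- If $w^*-\bar w_j\ge2\Delta$, let $q=p$. The conditional expectation of $d_j$ is then at least $\Delta$.
- Otherwise let $q=(1-\gamma)p+\gamma\nu$, where $\nu$ is uniform on $O\setminus S_{j-1}$. The conditional expectation of $d_j$ is at least $-\Delta$, and $o_j=o_{j-1}+1$ with probability at least $\gamma$.

Step $j$ contributes $(o_j-o_{j-1})/(8ek)+c_jd_j$ to the right side of (5.2). Since $18\epsilon/k\le\Delta\le36\epsilon/k$, its conditional expected contribution is at least
$$\min\left\{\frac\Delta e,\ \frac\gamma{8ek}-\Delta\right\}\ge\frac{6\epsilon}k.$$
As $m\ge k/3$, the event $\mathcal E$ has probability at least $\epsilon$ in the biased process.

**Removing the Bias.** In a step of the second kind,
$$\sum_{u\in O\setminus S_{j-1}}\frac1{p_u}\le n(k-o_{j-1})\,\frac{\Delta+w^*-\bar w_j}\Delta\le3n(k-o_{j-1}).$$
Using $k-o_{j-1}\ge k/2$, we get
$$\sum_u\frac{q_u^2}{p_u}=1+\gamma^2\left(\sum_u\frac{\nu_u^2}{p_u}-1\right)\le1+\frac{6\gamma^2n}k.$$
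In a step of the first kind, this sum equals $1$.

Let $\Lambda$ be the likelihood ratio of the biased process to the actual one. Multiplying the conditional bounds over $m\le k/2$ steps gives $\mathbb E[\Lambda^2]\le e^{3\gamma^2n}$ under the actual process. By Cauchy–Schwarz,
$$\epsilon^2\le\mathbb E\big[\Lambda\,\mathbf 1[\mathcal E]\big]^2\le e^{3\gamma^2n}\Pr[\mathcal E].\qquad\square$$

*Proof of Theorem 5.1.* Let $\eta\triangleq\epsilon+1/n$, so that $\eta^2n=\epsilon^2n+O(1)$. If $\eta>10^{-3}$, exhaustive search takes time $e^{O(\eta^2n)}\mathrm{poly}(n)$.

Otherwise, run the algorithm with parameter $\eta$ independently $\lceil n^2e^{3(1000\eta)^2n}\ln n\rceil$ times, and return the best set. By Lemma 5.2 and $\eta\ge1/n$, its value is at least $(1-1/e+\eta)\mathrm{OPT}$ with probability at least $1-1/n$. Its expected value is therefore at least $(1-1/e+\epsilon)\mathrm{OPT}$. $\square$

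### 5.2 Inapproximability

This subsection proves Theorem 5.3 by a hidden-set construction of the kind introduced in [NW78]. The function saturates on large sets, so only small queries can reveal information.

*Proof of Theorem 5.3.* Set $\tau\triangleq\epsilon k/2$ and
$$\varphi(z)\triangleq\begin{cases}e^{-z/k}&\text{if }0\le z\le k,\\e^{-1}\max\{2-z/k,0\}&\text{if }z\ge k.\end{cases}$$
This function is convex and non-increasing, and its right derivative satisfies $-\varphi'\ge\varphi/k$. For $0\le x\le k$ and $y\ge0$, define
$$F(x,y)\triangleq1-\left(1-\frac{\max\{x-\tau,0\}}k\right)\varphi\big(y+\min\{x,\tau\}\big).$$
Its right partial derivatives are
$$F_x=\begin{cases}-\varphi'(x+y)&\text{if }x<\tau,\\\varphi(y+\tau)/k&\text{if }x\ge\tau,\end{cases}\qquad F_y=-\left(1-\frac{\max\{x-\tau,0\}}k\right)\varphi'\big(y+\min\{x,\tau\}\big).$$
Both are non-negative and non-increasing in each variable. At $x=\tau$, this uses $-\varphi'\ge\varphi/k$. Thus, for every set $A$ of size $k$, the functions
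$$f_A(S)\triangleq F(|S\cap A|,|S\setminus A|),\qquad f_0(S)\triangleq1-\varphi(|S|)$$
are non-negative, monotone and submodular.

These functions agree if $|S\cap A|\le\tau$, and both equal $1$ if $|S|\ge3k$. If $|S|<3k$ and $A$ is uniformly random, then $\mathbb E|S\cap A|\le3k^2/n\le\tau/6$. By Chernoff's bound, every fixed $S$ therefore satisfies
$$\Pr_A[f_A(S)\ne f_0(S)]\le(e/6)^\tau\le2^{-\tau}.$$

We have $f_A(A)\ge1-\tau/k=1-\epsilon/2$. On the other hand, every feasible $S$ satisfies
$$f_0(S)\le1-1/e\le(1-1/e+\epsilon/2)(1-\epsilon/2).$$
Compare the runs on $f_0$ and $f_A$ as in the proof of Theorem 4.8. An algorithm making $Q$ queries has ratio at most
$$1-1/e+\epsilon/2+(Q+1)2^{-\tau}.$$
Achieving $1-1/e+\epsilon$ thus requires $Q+1\ge\epsilon2^{\tau-1}$. The theorem follows from $\tau\ge\epsilon^2n/72-1$ and $\epsilon\ge36/n$. $\square$

## 6 Open Problems

### 6.1 Approximability

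**Section 4: Deterministic Polynomial Time.** For $\epsilon=\Theta(\sqrt{\log n/n})$, our deterministic algorithm makes polynomially many queries but does not run in polynomial time. Can ratio $1/2+\Omega(\sqrt{\log n/n})$ be achieved in deterministic polynomial time?

**Section 5: Matroid Constraints.** Does Theorem 5.1 extend to matroids? Our proof uses the fact that any remaining unit of capacity can be spent on any element, which already fails for partition matroids.

### 6.2 Inapproximability

We determine the exponent for `USM` only up to a constant factor. For fixed $\alpha$, where between $I(\alpha)$ and $I\big(\frac{1-\alpha}{2\alpha}\big)$ does it lie? Is it the same for randomized and deterministic algorithms?

## A Appendix

### A.1 Prior Work

**Partial Enumeration.** The baseline in Table 1 follows directly from known results. Form a set $G$ by including each element independently with probability $2\epsilon$. For each $Z\subseteq G$, run randomized double greedy from $X_0=Z$ and $Y_0=Z\cup(\mathcal N\setminus G)$.

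When $Z$ agrees with an optimal set on $G$, the sampling lemma of [FMV11] shows that $f(X_0)$ and $f(Y_0)$ each have expectation at least $2\epsilon\,\mathrm{OPT}$. The analysis of [BFNS15] guarantees expected value at least $(2\,\mathrm{OPT}+f(X_0)+f(Y_0))/4$. This gives ratio $1/2+\epsilon$, with typically about $2^{2\epsilon n}$ runs.

**Cardinality Constraints.** Nemhauser and Wolsey [NW78] analyze partial enumeration followed by greedy, and prove corresponding query lower bounds for fixed $k$ as $n$ grows. Feldman, Naor and Schwartz [FNS11] exceed $1-1/e$ when $k/n$ is bounded away from zero. Theorem 5.1 holds uniformly over all $k$ and $\epsilon$. For non-monotone objectives, Rubinstein and Zhao [RZ22] achieve ratio $0.539$ in time that is fixed-parameter tractable in $k$. In the unconstrained problem, that parameter equals $n$.

**Exponential-Time Approximation.** Esmer et al. [EKM+24] determine optimal trade-offs between time and approximation ratio for monotone subset minimization with extension oracles. Their objective is the size of a feasible set, rather than a function accessed by value queries.

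### A.2 Omitted Proofs

*Proof of Corollary 2.2.* Take $\epsilon=\sqrt{\ln Q/(108n)}$. The upper bound of Theorem 2.1 becomes $O(n^4Q^{1/6})$, which is at most $Q$ for large $n$ because $Q\ge n^5$. Since $\sqrt{108}<11$, this gives the first bound.

Conversely, if $Q$ queries suffice for ratio $1/2+\epsilon$, then for large $n$,
$$e^{2\epsilon^2n}\le11n^3(Q+1)\le Q^2.$$
Hence $\epsilon\le\sqrt{\ln Q/n}$. $\square$

*Comparison of the exponents in Theorems 4.2 and 4.8.* For $0\le x\le1/2$,
$$I(1/2+x)=\sum_{j\ge1}\frac{(2x)^{2j}}{2j(2j-1)}.$$
The coefficients of the terms with $j\ge2$ sum to $\ln2-1/2$. Therefore
$$2x^2\le I(1/2+x)\le2x^2+(\ln2-1/2)(2x)^4\le2x^2(1+x).$$

Let $\alpha=1/2+\epsilon$ and $x=\epsilon/\alpha$. Then $\frac{1-\alpha}{2\alpha}=1/2-x$ and $1+x\le2\alpha$, so
$$I\left(\frac{1-\alpha}{2\alpha}\right)\le\frac{4\epsilon^2}\alpha\le8\epsilon^2\le4I(\alpha).\qquad\square$$
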